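# Exact ferromagnetic ground states and phase boundaries of heteronuclear spin-1 Mott insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic Mott phases of two spin-1 boson species in an optical lattice have so far been mapped by bosonic dynamical mean-field theory. Here we treat the lattice model rigorously, at small nonzero hopping and without an occupation cutoff. We construct a spin-rotation-invariant unitary that reduces the Hamiltonian to superexchange with a small *relative* error, uniformly in the volume. At any filling and in any dimension, a two-site criterion then implies that the ground states form one ferromagnetic multiplet, with moment exactly $F$ per site. This establishes the unsaturated ferromagnets, including the odd-parity and paired ones. In the $F=1$ sectors with two and three atoms per site, the criterion is asymptotically sharp and gives closed-form phase boundaries. Beyond these boundaries we prove strong nematic correlations, including in the regime previously identified as cyclic. We also find a new nematic region for unequal hopping.

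---

Two distinguishable spin-1 atoms can couple to any total spin $F=0,1,2$, whereas identical bosons in one orbital allow only even $F$. Following the observation of spin exchange in Na–Rb mixtures [1], Li, Xing, Gong, Guo and Yuan [2] studied the resulting Mott insulators by bosonic dynamical mean-field theory (BDMFT). They found a singlet insulator, a nematic insulator, a cyclic phase and several ferromagnets, denoted FM1, pFM1, FM2 and FM3. The boundaries inside the $F=1$ sectors were obtained numerically.

Superexchange models are known for one spin-1 species [3], and for two species with one atom per site [4]. Exact ground-state spins are known for one species from the Perron–Frobenius theorem [5,6]. The ferromagnets obtained in that way have every atom polarized, which is not the case in FM1, pFM1 or the three-atom FM2. Finite-order strong-coupling expansions [7] leave an error proportional to the volume, which overwhelms the vanishing magnon gap. This difficulty has been overcome for certain nearly flat fermion bands [8], and recently for the fermionic Hubbard antiferromagnet [9].

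In this Letter we overcome it for spinor bosons. Our method adapts the iterative block diagonalization developed for gapped systems [10–12] to a gapless ferromagnet with unbounded occupations. The key observation is that rotation symmetry keeps the magnons out of every energy denominator. We then evaluate the resulting criterion and compare with Ref. [2]. All proofs are in the Supplementary Material.

***Model and degeneracy.*** Let $\Lambda$ be a finite connected subset of $\mathbb Z^d$ or a periodic cubic lattice. The Hamiltonian is $H=H_0+tV$, with $H_0=\sum_xh_x$ and $V=\sum_eV_e$. On a bond $e=\langle xy\rangle$,

$$V_e=-\sum_{m,\sigma}\lambda_m\,(b^\dagger_{xm\sigma}b_{ym\sigma}+{\rm H.c.}),$$

where $m=1,2$ labels the species and $\sigma=0,\pm1$. The hopping amplitudes are $t_m=t\lambda_m$, with $0<\lambda_m\le1$. The on-site term is

$$h=\sum_m\Big[\frac{U_m}2n_m(n_m-1)+\frac{U'_m}2({\bf S}_m^2-2n_m)-\mu_mn_m\Big]+U_\alpha n_1n_2+U_\beta{\bf S}_1\!\cdot\!{\bf S}_2+\frac{U_\gamma}3\Theta^\dagger\Theta+{\rm const},\tag1$$

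with $\Theta=b_{1+}b_{2-}-b_{10}b_{20}+b_{1-}b_{2+}$. Interspecies terms are counted once, as in the single-site spectra of Ref. [2]. We write $n=n_1+n_2$ and ${\bf S}={\bf S}_1+{\bf S}_2$, and make one assumption.

**(M)** The kernel of $h$ is a single spin-$F$ multiplet with $(\nu_1,\nu_2)$ atoms. Its projector $p$ satisfies $h\ge g(1+n)(1-p)$ for some $g>0$.

Suppose that $U_m>0$ and $U_\alpha^2<U_1U_2$. For suitable $\mu_m$, the spin-independent part of $h$ is a positive definite quadratic form in $n_m-\nu_m$. The remaining terms are $O(n^2)$. Thus (M) holds at every filling for weak spin-dependent couplings, except where two multiplets cross.

For a set of sites $X$, put $H_X=\sum_{x\in X}h_x$ and $p_X=\prod_{x\in X}p_x$. Let $\Pi_X$ project onto the multiplet of spin $F|X|$ in the range of $p_X$. The superexchange energies $\epsilon_S$ are defined by

$$-p_eV_eH_e^{-1}V_ep_e=\sum_{S=0}^{2F}\epsilon_SP^S_e ,\tag2$$

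where $P_e^S$ projects onto total spin $S$ in the range of $p_e$. We set

$$H_{\rm ex}=\sum_{e,S}(\epsilon_S-\epsilon_{2F})P_e^S,\qquad H_{\rm F}=\sum_e(p_e-\Pi_e),\qquad \Gamma=\min_{S<2F}(\epsilon_S-\epsilon_{2F}).$$

***Magnetism at nonzero hopping.*** Below, constants depend only on $d$, $g$, $F$, the filling and an upper bound on the couplings. They never depend on $\Lambda$.

**Theorem 1.** *Assume (M). There are constants $t_0>0$ and $C$, with $Ct_0\le1/2$, such that the following holds for $0<t<t_0$. There are a number $E$ and a unitary $\mathcal U$, commuting with the total spin and both particle numbers, for which*

$$\pm\big(\mathcal U^\dagger H\mathcal U-E-H_0-t^2H_{\rm ex}\big)\le Ct\,\big(H_0+t^2H_{\rm F}\big).\tag3$$

*Every bounded operator $O$ supported on $X$ satisfies $\|\mathcal U^\dagger O\,\mathcal U-O\|\le Ct|X|\|O\|$.*

The right side of Eq. (3) contains no additive constant. Since $H_{\rm ex}\ge\Gamma H_{\rm F}$, we obtain

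$$\mathcal U^\dagger H\mathcal U-E\ge\tfrac12H_0+t^2(\Gamma-Ct)H_{\rm F}.$$

The common kernel of $H_0$ and $H_{\rm F}$ is the range of $\Pi_\Lambda$, where Eq. (3) gives the energy $E$ exactly. This proves our main conclusion.

**Corollary 2.** *If $0<t<t_0$ and $\Gamma>Ct$, the ground states of $H$ form exactly one multiplet, with*

$$S_{\rm tot}=F|\Lambda|,\qquad\text{degeneracy }2F|\Lambda|+1,\qquad N_m=\nu_m|\Lambda|.$$

*Changing either particle number costs at least $g/2$.*

The magnetization per site therefore has no quantum correction, even when $F<\nu_1+\nu_2$. By the min-max principle, every excitation energy agrees with that of $H_0+t^2H_{\rm ex}$ up to a factor $1+O(t+t/\Gamma)$, however soft the magnon. For $F=0$ we recover a unique gapped singlet, which is the case covered by standard perturbation theory [5,13].

***Phase diagrams from superexchange.*** For filling $(1,1)$, the on-site energies for $F=2,1,0$ are $U_\alpha+U_\beta$, $U_\alpha-U_\beta$ and $U_\alpha-2U_\beta+U_\gamma$ [2]. In the $F=2$ sector we find $\Gamma>0$ whenever both $U_m'<5U_m/31$, which covers Na and Rb.

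In any $F=1$ sector, put $\xi=\epsilon_1-\epsilon_2$ and $\zeta=\epsilon_2-\epsilon_0$, so that $\Gamma=\min(\xi,-\zeta)$. For filling $(1,1)$, with no expansion in the spin-dependent couplings,

$$\xi=\sum_m\frac{\lambda_m^2}{\Delta_m}>0,\qquad \zeta=\frac94\sum_m\lambda_m^2\Big(\frac1{\tilde\Delta_m}-\frac1{\Delta_m}\Big),\tag4$$

where $\Delta_m=U_m+U'_m+U_\beta$ and

$$\tilde\Delta_m=\Delta_m+\frac29(U_\gamma-3U_\beta-6U_m')-\frac{20}{9}\,\frac{(U_\gamma-3U_\beta+3U'_m)^2}{9U_m-6U'_m+6U_\beta+10U_\gamma}.\tag5$$

The FM1 phase occupies $\zeta<0$. To first order in the spin-dependent couplings, this reads

$$\sum_m\frac{t_m^2}{U_m^2}\,(U_\gamma-3U_\beta-6U_m')>0 .$$

For a general filling we take the spin-dependent couplings weak, at fixed ratios. Put $J_m=2\lambda_m^2/U_m$. In the on-site state $|F,F\rangle$, let $s_m=\langle S^z_m\rangle$ and $q_m=\nu_m-3\langle n_{m0}\rangle$. For $F\ge1$ we then have $\Gamma>0$ whenever

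$$\sum_mJ_m\big[(2F-1)s_m^2-q_m^2\big]>0.\tag6$$

For filling $(2,1)$, Eq. (6) always holds when $F=3$, and it reduces to $J_2<11J_1$ when $F=2$. When $F=1$ it becomes

$$U_\beta-U_1'>\begin{cases}0,&U_\gamma<0,\\ \kappa U_\gamma,&U_\gamma>0,\end{cases}\qquad \kappa=\frac{2(1+\tau_*)(5\tau_*-1)}{27\tau_*},\qquad\tau_*=\frac{8J_1+3J_2}{22J_1+3J_2}.\tag7$$

The reverse inequality gives $\zeta>0$ for $U_\gamma\neq0$. Filling $(1,2)$ follows by exchanging the species.

**Table I.** Ground states at small nonzero hopping under (M), on lattices of any size. The $(2,1)$ rows assume weak spin-dependent couplings.

| Filling | $F$ | On-site sector | Further condition | Ground state |
|---|---|---|---|---|
| (1,1) | 0 | $U_\gamma<\min(U_\beta,3U_\beta)$ | none | gapped singlet |
| (1,1) | 2 | $U_\beta<0$, $U_\gamma>3U_\beta$ | $U_m'<5U_m/31$ | FM2 |
| (1,1) | 1 | $0<U_\beta<U_\gamma$ | $\zeta<0$ | FM1 |
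| (1,1) | 1 | $0<U_\beta<U_\gamma$ | $\zeta>0$ | see Proposition 3 |
| (2,1) | 3 | as in Ref. [2] | none | FM3 |
| (2,1) | 2 | as in Ref. [2] | $J_2<11J_1$ | FM2 |
| (2,1) | 1 | as in Ref. [2] | Eq. (7) | pFM1 |
| (2,1) | 1 | as in Ref. [2] | Eq. (7) reversed | see Proposition 3 |

In particular, the mixed phase that Ref. [2] finds between FM3 and FM2 must shrink to the line $U_\beta=0$ as $t\to0$, within the range of the table.

Equation (7) also predicts a region not reported there. For $U_1'=0$ and $U_\gamma>0$, the $F=1$ sector is $U_\beta>U_\gamma/3$. Since $\kappa>1/3$ exactly when $J_2>2J_1$, a nematic wedge

$$U_\gamma/3<U_\beta<\kappa U_\gamma$$

then opens between FM2 and pFM1. It is absent at the equal hoppings used in Fig. 2 of Ref. [2].

***Ferromagnet to nematic transitions.*** We now show that the criterion is sharp for $F=1$. Write $\tilde{\bf S}=p{\bf S}p$, and define the quadrupole $Q^{ab}=\frac12\{\tilde S^a,\tilde S^b\}-\frac23\delta^{ab}p$. Put $Q_x\!\cdot Q_y=\sum_{ab}Q_x^{ab}Q_y^{ab}$.

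**Proposition 3.** *Let $F=1$, $\xi>0$, $0<t<t_0$ and $\zeta\ge t$. Take any ground state on a periodic lattice of side $L\ge3$, averaged over lattice symmetries. Put $\eta_r=t/\zeta+(r-1)\sqrt{\zeta/\xi}$. For sites at distance $r\ge1$,*

$$\langle\tilde{\bf S}_x\!\cdot\tilde{\bf S}_y\rangle\le C\eta_r,\qquad\text{and, if }\zeta\le\tfrac32\xi,\qquad\langle Q_x\!\cdot Q_y\rangle\ge\tfrac23-C\eta_r.\tag8$$

*The magnetization per site obeys $M^2\le2r^{-d}+C\eta_{dr}$ for every integer $1\le r\le L$.*

The condition $\zeta\le3\xi/2$ holds at both fillings for weak spin-dependent couplings. In the ferromagnet the two correlators equal $1$ and $1/6$, up to $O(t)$. The value $2/3$ is that of two spins in the same polar state.

The ferromagnet therefore ends at $\zeta=O(t)$. On large lattices, $M$ falls from exactly $1$ to nearly $0$ within a window of $\zeta$ that closes as $t\to0$. The second-order transition into pFM1 reported in Ref. [2] thus sharpens to a jump in this limit.

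At filling $(1,1)$, Ref. [2] assigns most of the nonferromagnetic $F=1$ region to a cyclic phase, in which both the magnetization and the nematic tensor vanish. For weak spin-dependent couplings, Eq. (4) gives $\zeta\ll\xi$ throughout this region. Equation (8) then shows that, for $t\ll\zeta$, the nematic correlations reach nearly the full polar value at all distances $r\ll\sqrt{\xi/\zeta}$. Moreover, $H_{\rm ex}$ is a bilinear-biquadratic model in the range where quantum Monte Carlo finds ferroquadrupolar order in two and three dimensions [14]. This points to a nematic phase, whose rotational average also has a vanishing nematic tensor. We have not proved nematic order at infinite distance.

Finally, we turn to the Rb–Na parameters of Ref. [2]. In units of $U_1$ these are $U_\beta=0.032$, $U_\gamma=0.0011$, $U_1'=-0.005$ and $U_2=1.92$, with $t_2/t_1=3.78$. Table I gives the singlet at filling $(1,1)$ and pFM1 at $(2,1)$, consistent with BDMFT. Here $J_2/J_1\approx7.4$ and $\kappa\approx0.44$, so the new wedge can be reached by tuning $U_\gamma/U_\beta$. We have not evaluated $t_0$, and our results do not address the superfluid transition.

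To conclude, the heteronuclear ferromagnets, including the unsaturated ones, are exact ground states of the lattice model at nonzero hopping. Their moments are quantized, and their odd-parity boundaries follow from Eqs. (4) and (7). For $F\ge2$ our criterion is only shown to be sufficient. Long-range order on the nematic side remains to be proved.

---

# Supplementary Material

## I. Convergent normal form

### A. Local estimates

Let $\nu=\nu_1+\nu_2$, $\Omega_X=\bigotimes_{x\in X}|F,F\rangle$, $\Omega=\Omega_\Lambda$ and $W_X=\sum_{x\in X}(1+n_x)$. An operator on $X$ is called *invariant* if it commutes with the total spin and both particle numbers of $X$. For such an operator define

$$|O|_X=\|OW_X^{-1}\|.$$

This norm does not increase when $X$ is enlarged, and $|V_e|_e\le1$. Operator identities may be read in the sectors of fixed particle numbers, which are finite dimensional.

Let $D$ be Hermitian and invariant on $X$, with $D\Omega_X=0$. Symmetry gives $D\Pi_X=0$, and hence

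$$\pm D\le|D|_X\,W_X(1-\Pi_X).\tag{S1}$$

Define $K_x=h_x+\frac g2(F-S_x^z)$, $K_X=\sum_{x\in X}K_x$ and $K=K_\Lambda$. Let $H_{{\rm F},X}$ be the part of $H_{\rm F}$ inside $X$.

**Lemma S1.** *For connected $X$,*

$$W_X(1-p_X)\le C|X|H_X,\qquad W_X(1-\Pi_X)\le C|X|K_X,\qquad p_X-\Pi_X\le C|X|^4H_{{\rm F},X}.$$

*Proof.* We have $W_X\le\sum_x(1+n_x)(1-p_x)+(1+\nu)|X|$ and $1-p_X\le\sum_x(1-p_x)$. All these operators commute, so (M) gives the first bound.

Since $|S_x^z|\le n_x$, (M) also gives

$$K_x\ge c(1+n_x)(1-|\Omega_x\rangle\langle\Omega_x|),\qquad c=\frac{g}{2(1+\nu)}.$$

Repeat the first argument with $|\Omega_x\rangle\langle\Omega_x|$ in place of $p_x$, and use $\Pi_X\ge|\Omega_X\rangle\langle\Omega_X|$. This gives the second bound.

Both sides of the third bound commute with $p_X$, so we may take $\psi=p_X\psi$. Represent each spin by $2F$ symmetrized qubits. Then $\Pi_X$ is the average over all qubit permutations. A transposition within a site fixes $\psi$. A transposition across a bond $e$ fixes $\Pi_e\psi$, so it moves $\psi$ by at most $2\langle\psi|H_{{\rm F},X}|\psi\rangle^{1/2}$. Every permutation is a product of at most $C|X|^2$ such transpositions. Averaging and squaring proves the bound. ∎

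A *local sum* is a decomposition $O=\sum_XO_X$ into invariant terms. For a local sum, and for a series $O=\sum_jt^jO_j$ of local sums, set

$$\|O\|_{\rm loc}=\max_x\sum_{X\ni x}|O_X|_X,\qquad \|O\|_\rho=\sum_j\rho^j\|O_j\|_{\rm loc}.$$

Let $B(x,r)$ denote a ball in the graph metric. A ball of radius $j^2$ has at most $v_j=(2j^2+1)^d$ sites.

Suppose that the sets in $O$ have at most $s$ sites. Let $A=\sum_yA_y$, where $A_y$ is invariant on $B(y,r)$ and $\|A_y\|\le a$. Suppose also that balls of radius $r$ have at most $v$ sites. Assign $[O_X,A_y]$ to the set $X\cup B(y,r)$. Both operators commute with the weight $W$ of that set, so the commutator has weighted norm at most $2a|O_X|_X$. Counting the overlapping pairs that contain a given site yields

$$\|[O,A]\|_{\rm loc}\le2av(s+v)\|O\|_{\rm loc}.\tag{S2}$$

### B. First rotation

We begin with the usual Schrieffer–Wolff generator [7],

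$$A^{(1)}=t\sum_eA_e,\qquad A_e=p_eV_eH_e^{-1}-H_e^{-1}V_ep_e.$$

Since $p_eV_ep_e=0$, each $A_e$ is well defined and bounded, and $[H_0,A_e]=-V_ep_e-p_eV_e$. Therefore

$$e^{-A^{(1)}}He^{A^{(1)}}=H_0+tD_1+\sum_{j\ge2}t^jR_j,\qquad D_1=\sum_e(1-p_e)V_e(1-p_e).$$

Assign each bond to one of its endpoints. Each term of $R_j$ is a $(j-1)$-fold commutator divided by $(j-1)!$ or $j!$. Its support has diameter at most $2j$ and contains at most $(2d+1)j$ sites. By (S2), $\|R_j\|_{\rm loc}\le C^j$.

Let $P=p_\Lambda$. Inserting $\sum_eA_eP=-H_0^{-1}VP$ gives

$$PR_2P=-PVH_0^{-1}VP=\sum_{e,S}\epsilon_SP_e^S\,P.\tag{S3}$$

Cross terms between different bonds vanish, because they do not restore the occupations.

### C. Doubling the order

We now double the order of the remainder at each step, as in Kolmogorov–Arnold–Moser theory and Refs. [10,11]. At stage $\ell=2,4,8,\dots$ the transformed Hamiltonian is

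$$H_0+\sum_{j<\ell}t^j(E_j+D_j)+R,\qquad R=\sum_{j\ge\ell}t^jR_j,$$

where the $E_j$ are numbers. We assume the following.

1. $D_j=\sum_xD_{j,x}$. Each $D_{j,x}$ is Hermitian and invariant on a ball about $x$ of radius at most $\min(j^2,\ell j/2)$, and it annihilates $\Omega$. Put $d_j=\max_x|D_{j,x}|$.
2. $R_j$ is a local sum of Hermitian terms. Its sets have diameter at most $\ell j$ and at most $v_{2\ell}\,j$ sites.
3. For a radius $\rho=\rho_\ell$, we have $\sum_{j<\ell}\rho^jv_j^2d_j\le c_0$, where $c_0\le1/2$ is fixed below.

Put $\delta_\ell=\|R\|_{\rho_\ell}$ and $v=v_{2\ell}$. We write $f\lesssim f'$ when $f/f'$ is bounded by a fixed power of $\ell$. Since $\ell\ge2$, this absorbs constants.

*The linear equation.* For $\ell\le j<2\ell$, assign each set in $R_j$ to one of its sites. This gives $R_j=\sum_xR_{j,x}$, with $R_{j,x}$ supported on $B(x,\ell j)$ and $|R_{j,x}|\le\|R_j\|_{\rm loc}$. Put $E_{j,x}=\langle\Omega|R_{j,x}|\Omega\rangle$ and $E_j=\sum_xE_{j,x}$. Solve, successively in $j$,

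$$H_0\varphi_{j,x}+\sum_{i=1}^{j-\ell}D_i\varphi_{j-i,x}=-(R_{j,x}-E_{j,x})\Omega.\tag{S4}$$

Let $\mathcal K$ be the space of highest-weight vectors of spin $F|\Lambda|$ that are orthogonal to $\Omega$ and have its particle numbers. The right side of (S4) lies in $\mathcal K$, and both $H_0$ and $D_i$ preserve $\mathcal K$. On $\mathcal K$ we have $H_0=K\ge c$. Hence (S4) has a unique solution in $\mathcal K$, with no small denominator.

By (S1) and Lemma S1, $\pm D_i\le C_0v_i^2d_iK$ for a constant $C_0$. We fix $c_0=\min(1/2,1/(2C_0))$. For $a_j=\max_x\|K^{1/2}\varphi_{j,x}\|$, Eq. (S4) gives

$$a_j\le Cv\|R_j\|_{\rm loc}+C_0\sum_{i=1}^{j-\ell}v_i^2d_i\,a_{j-i}.$$

Multiplying by $\rho^j$, summing and using assumption 3, we find $\sum_j\rho^ja_j\lesssim\delta_\ell$.

*The generator.* We claim that $\varphi_{j,x}=\varphi^B\otimes\Omega_{\Lambda\setminus B}$, where $B=B(x,\ell j)$. This follows by induction on $j$. Terms of $D_i$ that miss $B(x,\ell(j-i))$ annihilate $\varphi_{j-i,x}$. The other terms lie inside $B$, because their diameter is at most $\ell i$. Finally, $H_0^{-1}$ preserves the product form.

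The factor $\varphi^B$ is a highest-weight vector of spin $F|B|$, orthogonal to $\Omega_B$. By Schur's lemma, there is a unique invariant operator $\Phi$ on $B$ with $\Phi=\Phi\Pi_B$ and $\Phi\Omega_B=\varphi^B$. It satisfies $\|\Phi\|=\|\varphi^B\|$ and $\Phi^\dagger\Omega_B=0$. Define

$$A_{j,x}=\Phi-\Phi^\dagger,\qquad A^{(\ell)}=\sum_{\ell\le j<2\ell}t^j\sum_xA_{j,x}.$$

Then $A_{j,x}\Omega=\varphi_{j,x}$, and

$$\bar a:=\sum_j\rho^j\max_x\|A_{j,x}\|\lesssim\delta_\ell.$$

The operator $A_{j,x}$ acts only in the sector with $\nu|B|$ atoms in $B$, where $H_B\le Cv^2$. Thus $Y=[H_0,A^{(\ell)}]$ satisfies $\|Y\|_\rho\lesssim\delta_\ell$.

*The new normal terms.* Conjugate by $e^{A^{(\ell)}}$. For $\ell\le j<2\ell$, the coefficient of $t^j$ becomes $E_j+\sum_xD_{j,x}$, where

$$D_{j,x}=R_{j,x}-E_{j,x}+[H_0,A_{j,x}]+\sum_{i=1}^{j-\ell}[D_i,A_{j-i,x}].$$

This operator is Hermitian and invariant on $B(x,\ell j)$. It annihilates $\Omega$ by (S4). Assumption 1 therefore holds at stage $2\ell$.

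At most $vv_i$ terms of $D_i$ meet the support of $A_{j-i,x}$. Together with assumption 3, this gives

$$\sum_{\ell\le j<2\ell}\rho^jv_j^2d_j\lesssim\delta_\ell.\tag{S5}$$

*The new remainder.* Write ${\rm ad}\,O=[O,A^{(\ell)}]$ and $D=\sum_{j<\ell}t^jD_j$. The remainder is

$$R'=(R+{\rm ad}\,D)_{\ge2\ell}+\sum_{k\ge2}\frac{{\rm ad}^kD}{k!}+\sum_{k\ge1}\Big[\frac{{\rm ad}^kR}{k!}+\frac{{\rm ad}^kY}{(k+1)!}\Big],$$

where the subscript selects orders in $t$. Every term has order at least $2\ell$. A commutator with $A_{j,y}$ adds at most $2\ell j$ to the diameter and at most $v$ sites. Hence assumption 2 holds at stage $2\ell$.

In a contribution of final order $J$, every intermediate set has at most $vJ$ sites. By (S2), each commutator costs at most $4v^2J\max_y\|A_{j,y}\|$. Since $J^ke^{-J/\ell}\le k!\,\ell^k$,

$$\frac1{k!}\|{\rm ad}^kO\|_{\rho e^{-1/\ell}}\le(4\ell v^2\bar a)^k\|O\|_\rho\qquad(O=D,R,Y).$$

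We have $\|D\|_\rho\le c_0$. If $4\ell v^2\bar a\le1/2$, summing over $k$ gives $\|R'\|_{\rho e^{-1/\ell}}\lesssim\delta_\ell$.

*Closing the induction.* These estimates provide a fixed exponent $\omega$ with the following property. Whenever $\ell^\omega\delta_\ell\le1/2$, each of $4\ell v^2\bar a$, the left side of (S5) and $\|R'\|_{\rho e^{-1/\ell}}$ is at most $\ell^\omega\delta_\ell$. Choose

$$\rho_{2\ell}=\rho_\ell\,e^{-1/\ell}\,\big(2^{\omega+1}\ell^\omega\big)^{-1/(2\ell)}.$$

Because $R'$ starts at order $2\ell$, we get $\delta_{2\ell}\le2^{-\omega-1}\delta_\ell$. Consequently $\sum_\ell\ell^\omega\delta_\ell\le2^{\omega+1}\delta_2$.

By Sec. I B, $\delta_2=O(\rho_2^2)$. We can therefore choose $\rho_2$, independently of $\Lambda$, so that

$$\rho_2v_1^2d_1+2^{\omega+1}\delta_2\le c_0.$$

Assumption 3 and the condition $\ell^\omega\delta_\ell\le1/2$ then hold at every stage. The sum of $(\ln\ell)/\ell$ over powers of two converges, so $\rho_\ell$ decreases to a limit $\rho_\infty>0$.

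For $t\le\rho_\infty/2$, the product $\mathcal U=e^{A^{(1)}}e^{A^{(2)}}e^{A^{(4)}}\cdots$ converges in norm. On the $N$-particle sector the remainder is at most $|\Lambda|(|\Lambda|+N)\delta_\ell$, which tends to zero. With $E=\sum_jt^jE_j$, we obtain the exact identity

$$\mathcal U^\dagger H\mathcal U=E+H_0+\sum_{j\ge1}t^jD_j,\qquad d_j\le\rho_\infty^{-j}.\tag{S6}$$

We also have $v_{2\ell}\|A_{j,x}\|\le\rho_\infty^{-j}$ at each stage $\ell\ge2$. For bounded $O$ supported on $X$, it follows that

$$\|[O,\mathcal U]\|\le\sum_\ell\|[O,A^{(\ell)}]\|\le Ct|X|\|O\|.$$

This is the last assertion of Theorem 1.

### D. Proof of Eq. (3)

We estimate the terms of (S6) in turn.

*First order.* Lemma S1 gives $\pm tD_1\le CtH_0$.

*Orders $j\ge3$.* Equation (S1) and Lemma S1 give $\pm D_j\le Cv_j^6d_j(H_0+H_{\rm F})$. These orders sum to at most $Ct^3(H_0+H_{\rm F})$.

*Second order.* The term $D_{2,x}$ is supported on a ball $B$ of bounded size, and

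$$D_{2,x}-p_BD_{2,x}p_B=(1-p_B)D_{2,x}(1-p_B)+\big[(p_B-\Pi_B)D_{2,x}(1-p_B)+{\rm H.c.}\big].$$

The first term is bounded by $CH_B$. The cross term is a bounded operator. By the Cauchy–Schwarz inequality, it is bounded by $C[t(p_B-\Pi_B)+t^{-1}(1-p_B)]$. Multiplying by $t^2$, summing over $x$ and using Lemma S1 gives an error $C(tH_0+t^3H_{\rm F})$.

It remains to estimate

$$Z=\sum_xp_BD_{2,x}p_B-H_{\rm ex}.$$

This operator commutes with every $p_x$. Since $P[H_0,A_{2,x}]P=0$, Eq. (S3) gives $ZP=0$.

Consider the subspace where $p_x=0$ exactly on a set $X$. The terms of $Z$ that meet $X$ vanish there. The sum of the other terms acts only outside $X$, so it has the same norm there as on the range of $P$. On that range it equals minus the sum of the terms meeting $X$, whose norm is at most $C|X|$. Thus

$$\pm Z\le C\sum_x(1-p_x)\le C'H_0.$$

Adding the estimates and decreasing $t_0$ if necessary proves Theorem 1. ∎

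## II. Superexchange for $n=2$ and $n=3$

### A. Three-atom states

Take two atoms of species 1 and one of species 2, and write $U=U_1$, $U'=U'_1$. Apart from chemical potentials, the levels with spin $3$ and $2$ are $U+U'+2U_\alpha+2U_\beta$ and $U+U'+2U_\alpha-U_\beta$ [2].

The highest-weight states of spin 1 are spanned by

$$|u\rangle=b_{1+}^\dagger\Theta^\dagger|0\rangle,\qquad|u'\rangle=(2b^\dagger_{1+}b^\dagger_{1-}-b_{10}^{\dagger2})\,b^\dagger_{2+}|0\rangle.$$

They satisfy $\langle u|u\rangle=4$, $\langle u'|u'\rangle=6$ and $\langle u|u'\rangle=2$. On this space, $\Theta^\dagger\Theta=|u\rangle\langle u|$. The orthonormal states $|u'\rangle/\sqrt6$ and $\sqrt{3/10}\,(|u\rangle-|u'\rangle/3)$ have species-1 spin $0$ and $2$. In this basis the interaction is

$$U+2U_\alpha+\begin{pmatrix}-2U'+\frac29U_\gamma&\frac{2\sqrt5}9U_\gamma\\ \frac{2\sqrt5}9U_\gamma&U'-3U_\beta+\frac{10}9U_\gamma\end{pmatrix}.\tag{S7}$$

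### B. Filling $(1,1)$

An atom of species $m$ hops onto a neighboring site and couples with it to spin $F'$. Let $\pi(F'|S)$ be the recoupling probability when the bond has total spin $S$. Let $\chi_{F'}$ be the unnormalized three-atom state obtained by coupling $b_m^\dagger$ to the spin-$F$ multiplet. Then

$$\epsilon_S=-2\sum_m\lambda_m^2\sum_{F'}\pi(F'|S)\,G_{mF'},\qquad G_{mF'}=\langle\chi_{F'}|H_e^{-1}|\chi_{F'}\rangle.$$

The atom left behind has no interaction energy, and the chemical potentials cancel.

*The case $F=1$.* For $S=0$, only $F'=1$ occurs. For $S=2$, inspecting the top state gives $\pi(1|2)=1/4$ and $\pi(2|2)=3/4$. The trace identity $\sum_S(2S+1)\pi(F'|S)=2F'+1$ then gives $\pi(1|1)=1/4$ and $\pi(2|1)=5/12$.

There is no three-atom singlet, so $\chi_0=0$. Direct evaluation gives $\|\chi_2\|^2=3/2$, with excitation energy $\Delta_m$. It also gives $\chi_1=(|u\rangle-|u'\rangle)/2$, which has squared norm $3/2$ and direction $(2,-\sqrt5)/3$ in the basis of (S7).

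Subtract $2(U_\alpha-U_\beta)$ from (S7) and pass to the basis $(2,-\sqrt5)/3$, $(\sqrt5,2)/3$. The diagonal entries become

$$\Delta_m+\tfrac29(U_\gamma-3U_\beta-6U'_m),\qquad\tfrac19(9U_m-6U'_m+6U_\beta+10U_\gamma).$$

The off-diagonal entry is $-\frac{2\sqrt5}9(U_\gamma-3U_\beta+3U'_m)$. Inverting gives $G_{m1}=3/(2\tilde\Delta_m)$, while $G_{m2}=3/(2\Delta_m)$. Hence

$$(\epsilon_0,\epsilon_1,\epsilon_2)=-\sum_m\lambda_m^2\Big(\frac3{\tilde\Delta_m},\ \frac3{4\tilde\Delta_m}+\frac5{4\Delta_m},\ \frac3{4\tilde\Delta_m}+\frac9{4\Delta_m}\Big),$$

which is Eq. (4).

*The case $F=2$.* Direct evaluation gives $\|\chi_3\|^2=2$ and $\|\chi_2\|^2=1/2$. The trace identity $\sum_{F'}(2F'+1)\|\chi_{F'}\|^2=20$ then gives $\|\chi_1\|^2=7/6$.

The $F'=3$ excitation energy is $U_m+U_m'$. The other excitation energies are at least $U_m+\min(U'_m,-2U'_m)$. For $F'=2$ this follows from $U_\beta<0$. For $F'=1$, subtract $2(U_\alpha+U_\beta)$ from (S7). The part containing $U_\beta$ and $U_\gamma$ is then positive semidefinite at $U_\gamma=3U_\beta$, and it increases with $U_\gamma$.

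It follows that $G_{m3}>\max(G_{m1},G_{m2})$ when $U_m'<5U_m/31$. Finally, $\pi(3|S)=1$ only for $S=4$. To see this, represent each atom by two symmetrized qubits. A state with $F'=3$ is symmetric in a set of six qubits that overlaps the four symmetric qubits of the other site. It is therefore symmetric in all eight. Hence $\Gamma>0$.

### C. Weak spin-dependent couplings

At leading order, every transfer of species $m$ costs $U_m$. With Cartesian components $\mathcal E_m^{ab}=b^\dagger_{ma}b_{mb}$, Eq. (2) becomes

$$-\sum_mJ_m\,p_e\Big(\nu_m+\sum_{ab}\mathcal E^{ab}_{xm}\mathcal E^{ba}_{ym}\Big)p_e.$$

Split $\mathcal E^{ab}$ into its trace, antisymmetric and symmetric traceless parts, and apply the Wigner–Eckart theorem. With $y_S=\frac12S(S+1)-F(F+1)$, this gives

$$\epsilon_S={\rm const}-J_{\rm d}\,y_S-J_{\rm q}\big(y_S^2+\tfrac12y_S\big),$$

$$J_{\rm d}=\sum_m\frac{J_ms_m^2}{2F^2},\qquad J_{\rm q}=\sum_m\frac{J_mq_m^2}{F^2(2F-1)^2}.$$

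Therefore

$$\epsilon_S-\epsilon_{2F}=(F^2-y_S)\big[J_{\rm d}+J_{\rm q}(y_S+F^2+\tfrac12)\big].$$

The bracket is smallest at $S=0$, where it equals $J_{\rm d}-(F-\frac12)J_{\rm q}$. Its positivity is Eq. (6). Strict inequalities persist for sufficiently weak couplings, because the denominators are continuous.

For $F=1$, we have $\xi=2J_{\rm d}+J_{\rm q}$ and $\zeta=\frac32J_{\rm q}-3J_{\rm d}$. Since $s_1+s_2=1$, we have $J_{\rm d}>0$. Thus $\xi>0$ and $\zeta<3\xi/2$.

Now take filling $(2,1)$. For $F=3$, $s=q=(2,1)$. For $F=2$, the top state is $(\sqrt2\,|{+}{+};0\rangle-|{+}0;{+}\rangle)/\sqrt3$, so $s=(5/3,1/3)$ and $q=(1,-1)$. These values give the conditions stated in the main text.

For $F=1$ and $U_\gamma\ne0$, write the lower eigenvector of (S7) as $(1,\sqrt5\,\tau)$. It is proportional to

$$3\sqrt2\,\tau|{+}{+};{-}\rangle-3\tau|{+}0;0\rangle+(2+\tau)|{+}{-};{+}\rangle-\sqrt2(1-\tau)|00;{+}\rangle.$$

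With $\mathcal N=6(1+5\tau^2)$, we read off

$$\mathcal Ns=(45\tau^2,\ 6-15\tau^2),\qquad\mathcal Nq=(21\tau^2+24\tau,\ 6+3\tau^2).$$

The left side of Eq. (6) factorizes as

$$\frac{72\,\tau^2}{\mathcal N^2}\,(\tau-1)\big[(22J_1+3J_2)\tau+8J_1+3J_2\big].$$

It is positive exactly when $\tau>1$ or $\tau<-\tau_*$. The eigenvalue equation reads

$$U_\beta-U_1'=\frac{2U_\gamma}{27}\,\frac{(1-\tau)(1+5\tau)}{\tau},\qquad\tau U_\gamma<0.$$

For either sign of $U_\gamma$, the right side increases with $|\tau|$. Setting $\tau=1$ or $\tau=-\tau_*$ gives Eq. (7).

By Theorem 1, the pairing order in the ferromagnet is

$$\langle p\,\Theta^\dagger\Theta\,p\rangle=\frac{2(1+5\tau)^2}{3(1+5\tau^2)}+O(t).$$

The leading term is nonzero there, because $\tau_*>1/5$. This identifies the phase as pFM1.

## III. Correlations beyond the ferromagnet

We prove Proposition 3. Let $N_b$ be the number of bonds. The product state $\bigotimes_x|1,0\rangle$ has $\langle P_e^0\rangle=1/3$ and $\langle P^1_e\rangle=0$. Use it as a trial state in Eq. (3). For any ground state $\psi$, expectations in $\mathcal U^\dagger\psi$ then satisfy

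$$\tfrac12\langle H_0\rangle+t^2\langle H_{\rm ex}\rangle\le t^2N_b(-\zeta/3+Ct).$$

In particular, $\langle H_0\rangle\le Ct^2N_b$.

Let $w_S$ be the bond average of $\langle P_e^S\rangle$ in $\psi$ itself. Undoing $\mathcal U$ changes each such expectation by $O(t)$, so

$$\xi w_1-\zeta w_0\le-\zeta/3+Ct,\qquad 1-Ct\le w_0+w_1+w_2\le1.\tag{S8}$$

In the symmetrized state all bonds are equivalent. On a bond,

$$\langle\tilde{\bf S}_x\!\cdot\tilde{\bf S}_y\rangle=w_2-w_1-2w_0\le1-3w_0\le Ct/\zeta,$$

$$\langle Q_x\!\cdot Q_y\rangle=\tfrac16w_2-\tfrac56w_1+\tfrac53w_0\ge\tfrac23+\Big(\frac{3\xi}{2\zeta}-1\Big)w_1-Ct/\zeta.$$

This proves Eq. (8) for $r=1$.

Since $t\le\zeta$, Eq. (S8) also gives $1-w_0-w_2\le C\zeta/\xi$. The operator that swaps the two sites of a bond fixes the ranges of $P_e^0$ and $P_e^2$. It therefore moves a purification of the state by at most $C\sqrt{\zeta/\xi}$ in norm. A product of $r-1$ such swaps brings $y$ next to $x$, and changes a bounded two-site correlator by at most $C(r-1)\sqrt{\zeta/\xi}$. This proves Eq. (8) for all $r$.

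Finally, $\mathcal U$ commutes with the total spin, and $\pm(S^a-\tilde S^a)\le h/g$. Hence $M=|\langle\tilde{\bf S}_x\rangle|+O(t)$. The quantity $|\langle\tilde{\bf S}_x\rangle|^2$ is at most the mean square of the average of $\tilde{\bf S}$ over a cube of side $r$. The diagonal terms contribute at most $2r^{-d}$, and Eq. (8) bounds the others by $C\eta_{dr}$. ∎
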